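\documentclass[a4paper,11pt]{report}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Question}{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\forceA}{\mathbb{A}}
\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceR}{\mathbb{R}}
\newcommand{\forceS}{\mathbb{S}}
\newcommand{\res}{{\upharpoonright}}

\title{Projective Wellorders, the Nonstationary Ideal\\ and the Size of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

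\begin{document}
\maketitle

\begin{abstract}
Starting from $M_1$, we construct models in which $\NS$ is $\aleph_2$-saturated, the reals have a lightface $\Delta^1_4$ wellorder, and the continuum takes any prescribed value $\ge\aleph_2$ of uncountable cofinality. For regular values, $\NS$ is in addition $\Delta_1$-definable from $\omega_1$, and $\Sigma^1_k$-uniformization holds for all $k\ge4$. The construction lifts to every $M_n$. We also show that, if $\NS$ is saturated and there is a measurable cardinal, then the least possible complexity of a wellorder of the reals is $\Delta^1_5$.
\end{abstract}

\section*{Introduction}

This paper concerns simply definable wellorders of the reals in universes where the nonstationary ideal is saturated, i.e.\ where $P(\omega_1)/\NS$ has the $\aleph_2$-chain condition. M.~Foreman, M.~Magidor and S.~Shelah \cite{FMS} derived saturation from Martin's Maximum, and Shelah later forced it from one Woodin cardinal. By a theorem of H.~Woodin \cite{W}, saturation refutes $\CH$ if there is a measurable cardinal.

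In his thesis \cite{H1}, S.~Hoffelner obtained from $M_1^{\#}$ a model with $\NS$ saturated and a $\Sigma^1_4$ wellorder of the reals; see also his paper with S.~D.~Friedman \cite{FH}. In \cite{H2} he made $\NS$ saturated and $\Delta_1$-definable from $\omega_1$, and with P.~Larson, R.~Schindler and L.~Wu \cite{HLSW} he added $\MA$ to these two properties. The closest predecessor of our work is \cite{H3}, where saturation, $\Delta_1$-definability and a $\Delta^1_4$ wellorder hold together. These constructions draw their codes from a stock of $\aleph_2$ objects, such as triples of ordinals below $\omega_2$ or Suslin trees. To our knowledge, no model with $\NS$ saturated, a projective wellorder and $2^{\aleph_0}>\aleph_2$ was known. Our first result removes the bound.

\begin{thm}\label{main}
Assume that $M_1$ exists and let $\delta$ be its Woodin cardinal. In $M_1$, let $\kappa\ge\delta$ be a cardinal whose cofinality is $\omega_1$ or at least $\delta$. Then there is a generic extension of $M_1$, preserving $\omega_1$ and all cardinals $\ge\delta$, in which $\delta=\omega_2$ and:
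\begin{enumerate}
\item $\NS$ is saturated and $2^{\aleph_0}=\kappa$.
\item The reals have a lightface $\Delta^1_4$ wellorder, and no $\mathbf{\Sigma}^1_3$ wellorder.
\item If $\cf\kappa>\omega_1$, then $\NS$ and a wellorder of $P(\omega_1)$ are $\Delta_1$-definable over $H(\omega_2)$ from the parameter $\omega_1$.
\item If $\kappa$ is regular, then $\Sigma^1_k$-uniformization holds for every $k\ge4$.
\end{enumerate}
\end{thm}

Over $L$, projective wellorders with a large continuum go back to L.~Harrington \cite{Ha}, and Hoffelner \cite{H4} combined them with global $\Sigma$-uniformization. The coding of \cite{H4} begins by adding Cohen subsets of $\omega_1$ with countable conditions, which forces $\diamondsuit$ and destroys saturation.

The new ingredient here is a ccc coding which uses a single colouring of $[\omega_1]^2$ for all its codes. The colours are clopen sets of reals, and a real $r$ is coded by splitting $\omega_1$ into countably many pieces on which every colour contains $r$. The main point is Proposition~\ref{nocodes}: however many reals are coded, no other real receives a code. Colourings of the kind we need originate with F.~Galvin \cite{Ga}, and our conditions are a variant of the almost disjoint coding of R.~Jensen and R.~Solovay \cite{JS}. The plan of first making $\NS$ saturated while preserving Suslin trees, and coding afterwards by ccc forcing, is taken from \cite{H2}.

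The coding needs no localization forcing, and it works at every level of the projective hierarchy.

\begin{thm}\label{higher}
Let $1\le n<\omega$, assume that $M_n$ exists, and let $\delta$ be its least Woodin cardinal. Then Theorem~\ref{main} holds over $M_n$, via a forcing of size $\kappa$, with $\Delta^1_{n+3}$ and $\mathbf{\Sigma}^1_{n+2}$ in item 2 and with $k\ge n+3$ in item 4. For $n>1$ the parameter in item 3 is some element of $H(\omega_2)$. Moreover $\mathbf{\Pi}^1_n$-determinacy holds in the extension.
\end{thm}

In \cite{H1} the complexity $\Sigma^1_4$ is called optimal in the presence of a measurable cardinal, because results of Woodin and G.~Hjorth then exclude $\Sigma^1_3$. The model built there has no measurable cardinal, however, and this turns out to be unavoidable.

\begin{thm}\label{measurable}
If $\NS$ is saturated and there is a measurable cardinal, then the reals have no $\mathbf{\Sigma}^1_4$ wellorder. If $M_2$ exists, then there is a model with $\NS$ saturated, a Woodin cardinal (hence many measurables), and a lightface $\Delta^1_5$ wellorder of the reals.
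\end{thm}

The first half is a short combination of known theorems, which we have not seen recorded. The second half follows from Theorem~\ref{higher}. We do not settle the questions of \cite{H1} whether saturation is consistent with $\CH$, or with a $\Delta^1_3$ wellorder.

The first chapter collects the results we quote and prepares the ground model. The second chapter proves Theorems~\ref{main} and~\ref{higher}, and the third proves Theorem~\ref{measurable}.

\chapter{Preliminaries}

Reals are subsets of $\omega$, identified with elements of $2^\omega$. Boldface pointclasses allow real parameters. We freely use the correspondence between $\Sigma_k$-definability over $\HC=H(\omega_1)$ and $\Sigma^1_{k+1}$-definability in the codes.

\section{Semiproperness and nice iterations}

We need only the following properties of T.~Miyamoto's nice iterations; see \cite{Mi} and \cite[Section 2]{H2}.

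\begin{Fact}\label{nice}
Let $(\forceS_\xi:\xi\le\nu)$ be a nice iteration of semiproper forcings. Then $\forceS_\nu$ is semiproper, and so is every tail of it in the corresponding intermediate model. If $\mu\le\nu$ is Mahlo and $\forceS_\xi\in V_\mu$ for all $\xi<\mu$, then $\forceS_\mu$ is the direct limit and has the $\mu$-cc.
\end{Fact}

In the last case we regard $\forceS_\mu$ as a subset of $V_\mu$. Adding a Cohen subset to a Woodin cardinal $\delta$ makes it Woodin with $\diamondsuit$; see \cite[Section 1.3]{H1} for the definition and the proof. The next fact is Shelah's theorem, in the form established in \cite{H2}.

\begin{Fact}\label{shelah}
Let $\delta$ be Woodin with $\diamondsuit$. There is a nice iteration $(\forceS_\xi:\xi\le\delta)$ of semiproper forcings, with $\forceS_\xi\in V_\delta$ for $\xi<\delta$, such that $\forceS_\delta$ preserves Suslin trees and forces that $\delta=\omega_2$ and that $\NS$ is saturated.
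\end{Fact}

\section{The canonical inner models with finitely many Woodin cardinals}

\begin{Fact}\label{mn}
$M_n$ satisfies $\GCH$ and has $n$ Woodin cardinals. In $M_n$, the order of construction restricted to $\HC$ has type $\omega_1$, and the set of its proper initial segments is $\Sigma_{n+1}$ over $\HC$. Jensen's recursion, applied to this order, yields a $\diamondsuit$-sequence $(D_\alpha:\alpha<\omega_1)$.
\end{Fact}

The definability is due to J.~Steel \cite{S1}. The last sentence is the usual consequence of condensation. It is written out for $M_1$ in \cite[Section 2.5]{H3}, and that argument does not depend on $n$. The following is due to Martin, Solovay, Steel and Woodin; see \cite{MS,S3}.

\begin{Fact}\label{generic}
Let $\forceP$ be a poset and $m\ge0$. Suppose that above $|\forceP|$ there are $m$ Woodin cardinals and a measurable cardinal larger than them. Then $\mathbf{\Pi}^1_{m+1}$-determinacy holds, and $\mathbf{\Sigma}^1_{m+3}$ statements are absolute between $V$ and $V^{\forceP}$.
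\end{Fact}

If $\delta$ is the least of $n$ Woodin cardinals, this applies with $m=n-1$ to all posets of size less than $\delta$. It continues to apply after forcing with such a poset.

\begin{Definition}
A frame is a sequence $F=((t_\alpha,a_\alpha):\alpha<\omega_1)$ such that
\begin{enumerate}
\item the $a_\alpha$ are infinite, pairwise almost disjoint subsets of $\omega$;
\item $t_\alpha:\alpha\to\omega$, and $t_\beta\res\alpha=^*t_\alpha$ for $\alpha<\beta$, where $=^*$ is equality modulo a finite set;
\item $S_F=\bigcup_{\alpha<\omega_1}\{t\in{}^\alpha\omega:t=^*t_\alpha\}$ is a Suslin tree under inclusion.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{frame}
In $M_n$ there is a frame whose graph is defined over $\HC$ by a $\Sigma_{n+1}$ formula $\psi$ without parameters.
\end{Lemma}
\begin{proof}
Let $a_\alpha$ be the set of codes for the finite initial segments of the $\alpha$-th real. For the $t_\alpha$ we follow the standard construction of a coherent Suslin tree. Put $t_0=\emptyset$ and $t_{\alpha+1}=t_\alpha{}^\frown0$. At a limit $\alpha$, the nodes built so far are described by finite sequences of ordinals below $\alpha$, so $D_\alpha$ may code a set of them by G\"odel pairing. Let $B$ be this set if it is a maximal antichain of the tree built so far, and let $B=\{\emptyset\}$ otherwise. Let $t_\alpha$ be the least function such that $t_\alpha\res\beta=^*t_\beta$ for all $\beta<\alpha$ and every finite modification of $t_\alpha$ extends a member of $B$.

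To see that there is such a function, list the finite partial functions from $\alpha$ to $\omega$ as $(\sigma_k:k<\omega)$ and build a chain of nodes. At step $k$, extend the current node so that its domain contains that of $\sigma_k$, overwrite it with $\sigma_k$, extend the result above a member of $B$, and restore the overwritten values. The union of the chain is as required.

Any maximal antichain of $S_F$ has a restriction which is maximal below some limit $\alpha$ and is coded by $D_\alpha$. It then equals this restriction, so $S_F$ is Suslin. Each step of the recursions for $D_\alpha$, $a_\alpha$ and $t_\alpha$ picks the least set with an absolute property. Hence the graph of $F$ is $\Sigma_{n+1}$ by Fact~\ref{mn}.
\end{proof}

We fix the following notation until the end of Chapter 2. Let $n\ge1$, let $\delta$ be the least Woodin cardinal of $M_n$, and let $F,\psi$ be as in Lemma~\ref{frame}. Let $W$ be the extension of $M_n$ by a Cohen subset of $\delta$. It satisfies $\GCH$, has the same $V_\delta$ and the same cofinalities as $M_n$, and keeps the $n$ Woodin cardinals. Let $G$ be generic over $W$ for the iteration of Fact~\ref{shelah}, and write
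\[ V=W[G]. \]
In $V$, the ideal $\NS$ is saturated and $F$ is a frame. As $\forceS_\delta$ has size $\delta$ and the $\delta$-cc, $V$ satisfies $2^\nu=\nu^+$ for all cardinals $\nu\ge\omega_1$.

\section{How to keep $\NS$ $\aleph_2$-saturated}

We show that ccc forcing over $V$ disturbs neither the saturation nor the definition of $F$. Call $\mu<\delta$ \emph{good} if, in $W$, it is measurable and $\forceS_\xi$ has rank less than $\mu$ for all $\xi<\mu$. The good cardinals are stationary in $W$, since $\delta$ is Woodin there. For limit $\mu\le\delta$ put
\[ H_\mu=\{\tau^G:\tau\in W\text{ is an $\forceS_\delta$-name of rank}<\mu\}. \]
By Fact~\ref{nice}, $H_\delta=H(\omega_2)^V$, and $H_\mu=H(\mu)^{W[G_\mu]}$ for good $\mu$.

\begin{Lemma}\label{reflect}
For every $A\subset H_\delta$ in $V$ there is a good $\mu$ such that $A\cap H_\mu\in W[G_\mu]$ and $(H_\mu,\in,A\cap H_\mu)\prec(H_\delta,\in,A)$.
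\end{Lemma}
\begin{proof}
The $H_\mu$ for $\mu<\delta$ form a continuous chain of sets of size less than $\delta$. So elementarity holds on a club, which by the $\delta$-cc contains a club from $W$. Fix a name $\dot A$ for $A$. In $W$, choose for each name $\tau$ of rank less than $\delta$ a maximal antichain deciding $\tau\in\dot A$. For club many $\mu$, this antichain has rank less than $\mu$ whenever $\tau$ has. Any good $\mu$ in both clubs works.
\end{proof}

\begin{Lemma}\label{chang}
Let $\mu$ be good and work in $W[G_\mu]$. For all large regular $\theta$ there is $z\in H(\theta)$ such that every countable $X\prec H(\theta)$ with $z\in X$ is contained in a countable $X'\prec H(\theta)$ with
\[ X'\cap\omega_1=X\cap\omega_1\quad\text{and}\quad\sup(X'\cap\mu)>\sup(X\cap\mu). \]
\end{Lemma}
\begin{proof}
Let $i:W\to N$ be the ultrapower by a normal measure on $\mu$. By Fact~\ref{nice} in $N$, we have $i(\forceS_\mu)=\forceS_\mu*\dot\forceR$ with $\forceR$ semiproper in $N[G_\mu]$. This model is closed under countable sequences in $W[G_\mu]$. Forcing with $\forceR$ lifts $i$ to $W[G_\mu]$. For each $f:\mu\to\omega_1$ in $W[G_\mu]$, fix an $\forceR$-name $\tau_f\in N[G_\mu]$ for the countable ordinal $i(f)(\mu)$. Let $z$ consist of $\forceR$, the map $f\mapsto\tau_f$, and $\mathcal H=H(\chi)^{N[G_\mu]}$ for a large regular $\chi$.

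Given $X$, let $\alpha=X\cap\omega_1$ and let $\mathcal F$ be the countable set of all $f:\mu\to\omega_1$ in $X$. The model $X\cap\mathcal H\prec\mathcal H$ belongs to $N[G_\mu]$, so it has a semigeneric condition in $\forceR$. Forcing below this condition gives $i(f)(\mu)<\alpha$ for all $f\in\mathcal F$. Since $i(\mathcal F)=i[\mathcal F]$ and $\sup(X\cap\mu)<\mu$, elementarity yields $\xi$ with $\sup(X\cap\mu)<\xi<\mu$ and $f(\xi)<\alpha$ for all $f\in\mathcal F$. Let $X'=\{g(\xi):g\in X\text{ is a function on }\mu\}$.
\end{proof}

The next lemma is known from \cite{H2}, and the use of Chang's conjecture for this purpose goes back to \cite{FMS}. We include a proof for completeness.

\begin{Lemma}\label{indestructible}
$\NS$ is saturated in every ccc extension of $V$.
\end{Lemma}
\begin{proof}
Suppose that a ccc poset $\forceQ\in V$ forces that the sets $\dot S_\xi$, $\xi<\delta$, are stationary with pairwise nonstationary intersections. Let $T_\xi$ be the stationary set of those $\alpha$ for which some condition $q_{\xi,\alpha}$ forces $\alpha\in\dot S_\xi$. For $\xi<\eta$, the ccc gives a club $C_{\xi\eta}\in V$ which is forced to miss $\dot S_\xi\cap\dot S_\eta$.

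By saturation in $V$, the algebra $P(\omega_1)/\NS$ is complete, and the supremum of any family is a diagonal union of at most $\aleph_1$ of its members. Also, the decreasing sequence $(\bigvee_{\xi\ge\zeta}[T_\xi]:\zeta<\delta)$ is eventually equal to some $[T]\neq0$. So for every $\zeta<\delta$ there are $h_\zeta:\omega_1\to\delta\setminus\zeta$ and a club $C_\zeta$ such that
\[ \forall\alpha\in T\cap C_\zeta\ \exists\nu<\alpha\ (\alpha\in T_{h_\zeta(\nu)}). \]
By Lemma~\ref{reflect} there is a good $\mu$ such that $T$ and the restrictions to $\mu$ of the sequences $(T_\xi)$, $(C_{\xi\eta})$, $(h_\zeta)$, $(C_\zeta)$ lie in $W[G_\mu]$, and $h_\zeta$ maps into $\mu$ for $\zeta<\mu$.

In $W[G_\mu]$ take a countable $X_0\prec H(\theta)$ which contains these objects and $z$, with $\alpha=X_0\cap\omega_1\in T$. Apply Lemma~\ref{chang} $\omega_1$ times, taking unions at limits. This gives $X\prec H(\theta)$ with $X_0\subset X$, $X\cap\omega_1=\alpha$, and $X\cap\mu$ of uncountable cofinality. For $\zeta\in X\cap\mu$ we have $\alpha\in C_\zeta$ and $h_\zeta[\alpha]\subset X$. Thus $I=\{\xi\in X\cap\mu:\alpha\in T_\xi\}$ is cofinal in $X\cap\mu$, hence uncountable. For $\xi<\eta$ in $I$ we have $\alpha\in C_{\xi\eta}$, so $q_{\xi,\alpha}$ and $q_{\eta,\alpha}$ are incompatible. This contradicts the ccc.
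\end{proof}

A \emph{small extension} is a generic extension $W[h]$ of $W$ by a poset of size less than $\delta$.

\begin{Lemma}\label{absolute}
Let $V[K]$ be a ccc extension of $V$.
\begin{enumerate}
\item Every bounded subset of $\delta$ in $V[K]$ lies in a small extension $W[h]\subset V[K]$.
\item $\mathbf{\Sigma}^1_{n+2}$ statements are absolute between $V[K]$ and every small extension contained in it. Hence they are absolute between any two ccc extensions $V[K]\subset V[K']$ of $V$.
\item In $V[K]$, the formula $\psi$ defines the graph of $F$, and $\mathbf{\Pi}^1_n$-determinacy holds.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. A nice name $\dot y$ for such a set mentions at most $\aleph_1$ conditions. Since $\aleph_2^{\aleph_0}=\aleph_2$ in $V$, they lie in a complete suborder $\forceQ$ of size at most $\aleph_2$, and we may assume $\forceQ\subset H_\delta$. Apply Lemma~\ref{reflect} to $(\forceQ,\le,\dot y)$. Then $\forceQ_\mu=\forceQ\cap H_\mu$ and $\dot y$ belong to $W[G_\mu]$, and $\dot y$ is a $\forceQ_\mu$-name.

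A maximal antichain of $\forceQ_\mu$ in $W[G_\mu]$ is an antichain of $\forceQ$ by elementarity. So it is countable and belongs to $H_\mu$, and by elementarity again it is maximal in $\forceQ$. Therefore $K\cap\forceQ_\mu$ is generic over $W[G_\mu]$, and $\dot y^K$ lies in the small extension $W[G_\mu][K\cap\forceQ_\mu]$.

2. A generic for a poset of size less than $\delta$ is coded by a bounded subset of $\delta$. So, by item 1, the small extensions inside $V[K]$ form a directed family which covers the reals of $V[K]$. If one of them contains another, it is an extension of it by a poset of size less than $\delta$. By Fact~\ref{generic} the two agree on $\mathbf{\Sigma}^1_{n+2}$ statements. The usual induction on formulas shows that each of them agrees with the directed union.

3. For every $\alpha<\omega_1$, the statement $\psi(\alpha,F(\alpha))$ is $\Sigma_{n+1}$ over $\HC$. The statement that $\psi$ defines a partial function on the ordinals is $\Pi_{n+1}$ over $\HC$. Both pass from $W$ to $V[K]$ by item 2. Finally, the parameter of a $\mathbf{\Pi}^1_n$ game lies in a small extension, where the game is determined by Fact~\ref{generic}. A winning strategy from there still wins in $V[K]$ by item 2.
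\end{proof}

\chapter{$\NS$ saturated, a large continuum and a projective wellorder}

\section{The coding method}

This section uses nothing about $V$ except that $F$ is a frame. Fix a recursive enumeration $(U_k:k<\omega)$ of the clopen subsets of $2^\omega$. For $\alpha<\beta<\omega_1$ set
\[ c(\alpha,\beta)=c(\beta,\alpha)=U_{t_\beta(\alpha)}. \]

\begin{Lemma}\label{colour}
Let $(b_i:i<\omega_1)$ be pairwise disjoint finite subsets of $\omega_1$, and let $U$ be clopen. Then there are $i\ne j$ such that $c$ is constantly $U$ on $b_i\times b_j$.
\end{Lemma}
\begin{proof}
We may assume that no $b_i$ is empty. Let $U=U_k$. For $\gamma<\omega_1$, let $O_\gamma$ be the set of $t\in S_F$ which are defined and constantly $k$ on some $b_i$ with $\min b_i>\gamma$. As $S_F$ is closed under finite modifications, $O_\gamma$ is dense and open. As $S_F$ is Suslin, $O_\gamma$ contains all sufficiently high levels. Choose a limit $\lambda<\omega_1$ such that level $\lambda$ is contained in $O_\gamma$ for all $\gamma<\lambda$, and choose $j$ with $\min b_j\ge\lambda$. The finitely many nodes $t_\beta\res\lambda$, $\beta\in b_j$, agree above some $\gamma<\lambda$. Any $b_i$ witnessing that one of them is in $O_\gamma$ is as required.
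\end{proof}

Let $\forceA=[\omega]^{<\omega}\times[\omega_1]^{<\omega}$, where $(s',E')\le(s,E)$ if $s\subset s'$, $E\subset E'$ and $s'\cap a_\alpha=s\cap a_\alpha$ for all $\alpha\in E$.

\begin{Definition}
For a real $r$ and $A\subset\omega_1$, let $\forceA(r,A)$ be the suborder of $\forceA$ consisting of the $(s,E)$ which satisfy:
\begin{enumerate}
\item[(A1)] for $\alpha\in E$, $|s\cap a_\alpha|$ is odd if and only if $\alpha\in A$;
\item[(A2)] for distinct $\alpha,\beta\in E$, if $s\cap a_\alpha=s\cap a_\beta$ then $r\in c(\alpha,\beta)$.
\end{enumerate}
\end{Definition}

Note that $\forceA(r,A)$ is upward closed in $\forceA$. We say that a real $w$ \emph{codes} the set $\{\alpha:w\cap a_\alpha\text{ has finite odd size}\}$. Let $\Phi(r)$ be the statement
\begin{itemize}
\item[] there is a real $w$ such that every $w\cap a_\alpha$ is finite, and $r\in c(\alpha,\beta)$ whenever $\alpha\ne\beta$ and $w\cap a_\alpha=w\cap a_\beta$.
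\end{itemize}

\begin{Lemma}\label{onestep}
The union $w$ of the first coordinates of an $\forceA(r,A)$-generic filter is a new real which codes $A$ and witnesses $\Phi(r)$.
\end{Lemma}
\begin{proof}
Let $(s,E)$ be a condition and $\alpha\notin E$. The set $a_\alpha\setminus(s\cup\bigcup_{\beta\in E}a_\beta)$ is infinite. Form $s'$ by adding one or two of its elements to $s$, so that (A1) holds at $\alpha$. Then $s'\cap a_\alpha\ne s'\cap a_\beta$ for all $\beta\in E$, so $(s',E\cup\{\alpha\})$ is a condition below $(s,E)$. Hence every $\alpha$ enters the second coordinate, and (A1) and (A2) give the last two claims. There were infinitely many choices for $s'\cap a_\alpha$, so $w$ is new.
\end{proof}

A \emph{coding iteration} $(\forceP_\xi:\xi\le\kappa)$ is a finite support iteration of posets $\forceA(\dot r_\eta,\dot A_\eta)$, where $\dot r_\eta$ and $\dot A_\eta$ are arbitrary $\forceP_\eta$-names for a real and a subset of $\omega_1$. We work with the dense set of conditions whose entries are decided. Thus $p\in\forceP_\xi$ is a function $\eta\mapsto(s^p_\eta,E^p_\eta)\in\forceA$, equal to $(\emptyset,\emptyset)$ outside a finite set $\supp p\subset\xi$, such that
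\[ p\res\eta\Vdash p(\eta)\in\forceA(\dot r_\eta,\dot A_\eta)\quad\text{for all }\eta<\xi. \]
The order is coordinatewise. Unions of elements of $\forceA$, and of conditions, are also taken coordinatewise. Fix a coding iteration for the rest of this section.

\begin{Lemma}\label{amalgam}
Let $p,q\in\forceP_\kappa$. Suppose that for every $\eta\in\supp p\cap\supp q$ we have $s^p_\eta=s^q_\eta$, and
\[ p\res\eta\Vdash\dot r_\eta\in c(\alpha,\beta)\quad\text{for all }\alpha\in E^p_\eta\setminus E^q_\eta,\ \beta\in E^q_\eta\setminus E^p_\eta. \]
Then $p\cup q$ is a common extension of $p$ and $q$.
\end{Lemma}
\begin{proof}
We check by induction that $(p\cup q)\res\eta$ is a condition below $p\res\eta$ and $q\res\eta$. Only coordinates $\eta$ in both supports need an argument. There $p(\eta)\cup q(\eta)$ extends both entries, as the first components agree. Each instance of (A1) or (A2) for it is forced by $p\res\eta$ or by $q\res\eta$, either because $p$ and $q$ are conditions or by the hypothesis.
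\end{proof}

\begin{Lemma}\label{ccc}
$\forceP_\kappa$ has the ccc.
\end{Lemma}
\begin{proof}
Given conditions $p_i$, $i<\omega_1$, thin them out so that the supports form a $\Delta$-system with root $d$, the sets $E_i=\bigcup_{\eta\in d}E^{p_i}_\eta$ form a $\Delta$-system with root $e$, and $s^{p_i}_\eta$ and $E^{p_i}_\eta\cap e$ are independent of $i$ for $\eta\in d$. By Lemma~\ref{colour} there are $i\neq j$ such that $c$ is constantly $2^\omega$ on $(E_i\setminus e)\times(E_j\setminus e)$. By Lemma~\ref{amalgam}, $p_i$ and $p_j$ are compatible.
\end{proof}

To exclude an unwanted real $r$, we repeat this argument with a colour which omits $r$ but contains $r_\eta$ for the relevant coordinates $\eta$ of the root. The danger is that deciding such a colour creates further relevant coordinates. The next lemma prevents this.

\begin{Lemma}\label{inside}
Let $\theta$ be large and regular, and let $N\prec H(\theta)$ be a countable model in $V$ containing $F$ and the iteration. Let $K\subset\forceP_\kappa$ be generic, $p\in K$ and $q\in K\cap N$. Then there is $p^*\le p,q$ such that $E^{p^*}_\eta\setminus N=E^p_\eta\setminus N$ for all $\eta$.
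\end{Lemma}
\begin{proof}
We use induction on the least $\xi$ with $q\in\forceP_\xi$, and require in addition that $p^*$ agrees with $p$ from $\xi$ on. If $q$ is trivial, let $p^*=p$.

Otherwise let $\eta=\max\supp q\in N$ and $u=(s,E)=p(\eta)\cup q(\eta)$. Take $p^+\in K$ below $p$ and $q$. The definition of the order of $\forceA$ gives $p^+(\eta)\le u\le p(\eta),q(\eta)$. Hence $u\in\forceA(r_\eta,A_\eta)$. In particular $r_\eta$ belongs to the clopen set
\[ U=\bigcap\{c(\alpha,\beta):\alpha,\beta\in E,\ \alpha\ne\beta,\ s\cap a_\alpha=s\cap a_\beta\}, \]
where the empty intersection is $2^\omega$. Now $U$, $\dot r_\eta$ and $q\res\eta$ are in $N$, and by Lemma~\ref{ccc} every antichain in $N$ is a subset of $N$. So some $q'\le q\res\eta$ in $K\cap N\cap\forceP_\eta$ forces $\dot r_\eta\in U$.

The induction hypothesis for $p$ and $q'$ gives $p'\le p,q'$, which agrees with $p$ from $\eta$ on. Let $p^*$ be $p'$ with its entry at $\eta$ replaced by $u$. The condition $p'\res\eta$ forces (A1) for $u$ since it extends $p\res\eta$ and $q\res\eta$. It forces (A2) for $u$ since it extends $q'$. The entries above $\eta$ are those of $p$, and they remain legitimate below a stronger initial segment. So $p^*$ is a condition below $p$ and $q$. The ordinals added at coordinate $\eta$ come from $E^q_\eta\subset N$.
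\end{proof}

\begin{Proposition}\label{nocodes}
If $K\subset\forceP_\kappa$ is generic, then in $V[K]$
\[ \{r:\Phi(r)\}=\{r_\eta:\eta<\kappa\}. \]
\end{Proposition}
\begin{proof}
Lemma~\ref{onestep} gives $\Phi(r_\eta)$ for all $\eta$. Conversely, if $w$ witnesses $\Phi(r)$, then $\alpha\mapsto w\cap a_\alpha$ is constant on an uncountable set. So it suffices to refute the assumption that some $p_0\in K$ forces:
\begin{itemize}
\item[] $\dot r\ne\dot r_\eta$ for all $\eta<\kappa$, the set $\dot B\subset\omega_1$ is uncountable, and $\dot r\in c(\alpha,\beta)$ for all distinct $\alpha,\beta\in\dot B$.
\end{itemize}
Take $N$ as in Lemma~\ref{inside} with $p_0,\dot r,\dot B\in N$. Choose $\beta\notin N$ and $p\in K$ forcing $\beta\in\dot B$. The set
\[ d_0=\{\eta\in N\cap\kappa:E^p_\eta\not\subset N\} \]
is finite. So there is a clopen $U$ with $\dot r^K\notin U$ and $r_\eta\in U$ for all $\eta\in d_0$. Since $d_0,U\in N$, these facts are forced by some $q\le p_0$ in $K\cap N$. Let $p^*\le p,q$ be given by Lemma~\ref{inside}. Put $d=\supp p^*\cap N\supset d_0$, and for $\eta\in d$ put $s_\eta=s^{p^*}_\eta$ and $e_\eta=E^{p^*}_\eta\cap N$.

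From now on we work in $V$. We claim that for every countable $Z\subset\kappa$ and every $\gamma<\omega_1$ there are $p'\le q$ and $\beta'\ge\gamma$ such that:
\begin{enumerate}
\item $p'\Vdash\beta'\in\dot B$ and $\supp p'\cap Z\subset d$;
\item $p'(\eta)=(s_\eta,e_\eta)$ for $\eta\in d\setminus d_0$;
\item $s^{p'}_\eta=s_\eta$, $e_\eta\subset E^{p'}_\eta$ and $(E^{p'}_\eta\setminus e_\eta)\cap\gamma=\emptyset$ for $\eta\in d_0$.
\end{enumerate}
If $Z,\gamma\in N$, then $p^*$ and $\beta$ are witnesses; item 2 is where Lemma~\ref{inside} is used. All parameters of the claim lie in $N$, so it follows for all $Z$ and $\gamma$ by elementarity.

Apply the claim recursively to get witnesses $(p_i,\beta_i)$, $0<i<\omega_1$, such that $\supp p_i\cap\supp p_j\subset d$ for $i\ne j$, and such that the sets
\[ b_i=\{\beta_i\}\cup\bigcup_{\eta\in d_0}(E^{p_i}_\eta\setminus e_\eta) \]
are pairwise disjoint. By Lemma~\ref{colour} there are $i\ne j$ with $c$ constantly $U$ on $b_i\times b_j$.

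We verify the hypothesis of Lemma~\ref{amalgam} for $p_i$ and $p_j$. At $\eta\in d\setminus d_0$ their entries coincide. At $\eta\in d_0$ the pairs to be checked lie in $b_i\times b_j$. Moreover $p_i\res\eta\Vdash\dot r_\eta\in U$, because $p_i\le q$ and $\dot r_\eta$ is a $\forceP_\eta$-name. Thus $p_i\cup p_j$ is a condition below $q$. It forces that $\beta_i,\beta_j\in\dot B$ and $\dot r\notin U=c(\beta_i,\beta_j)$, which contradicts $q\le p_0$.
\end{proof}

\section{Definition of the iteration}

We return to $V=W[G]$. Let $\kappa$ be as in Theorem~\ref{higher} and let $\lambda=\cf\kappa$. In $V$ we have $\lambda\ge\omega_1$ and $\kappa^{<\lambda}=\kappa$. We define a coding iteration of length $\kappa$, with generic filter $K$. The generic real of stage $\eta$ is called $w_\eta$. By Lemma~\ref{onestep}, the $w_\eta$ are pairwise distinct and $w_\eta$ codes $A_\eta$.

At stage $\eta$, a bookkeeping function supplies $\forceP_\eta$-names for
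\begin{itemize}
\item a set $A_\eta\subset\omega_1$ of size less than $\lambda$,
\item a real $x_\eta$,
\item a set $f_\eta$ of fewer than $\lambda$ pairs of reals.
\end{itemize}
The iteration is ccc and has size $\kappa=\kappa^{<\lambda}$. So we can arrange in the usual way that every such object of $V[K]$ is supplied at cofinally many stages. In particular every real occurs among the $A_\eta$, and if $\lambda>\omega_1$ then so does every subset of $\omega_1$.

It remains to choose $r_\eta$. Fix a recursive coding $\langle\cdots\rangle$ of finite tuples of integers and reals by reals, and an enumeration $(\pi_e:e<\omega)$ of the $\Pi^1_{n+2}$ formulas in two variables. In $V[K_\eta]$, let $<_\eta$ be the wellorder of $\{A_\xi:\xi<\eta\}$ by first occurrence. Let $Y_\eta$ consist of $\langle0\rangle$ and the following reals, where $\xi,\zeta<\eta$:
\begin{enumerate}
\item $\langle1,w_\xi,w_\zeta\rangle$, if $A_\xi<_\eta A_\zeta$;
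\item $\langle2,w_\xi\rangle$, if $A_\xi$ is stationary;
\item $\langle3,e,x,u\rangle$, if $u$ is the least real in the field of $<_\eta$ with $\pi_e(x,u)$;
\item $\langle4,w_\xi,u\rangle$, if $u$ is a real in the field of $<_\eta$ and every real $u'<_\eta u$ is in the domain of $f_\xi$;
\item $\langle5,w_\xi,u,v\rangle$, if $(u,v)\in f_\xi$.
\end{enumerate}
Let $r_\eta=x_\eta$ if $x_\eta\in Y_\eta$, and $r_\eta=\langle0\rangle$ otherwise. At stage $\eta$ we force with $\forceA(r_\eta,A_\eta)$.

Let $<$ and $Y$ be the results of the same definitions for $\eta=\kappa$ in $V[K]$.

\begin{Lemma}\label{Y}
In $V[K]$ we have $Y=\{r:\Phi(r)\}$. This set is lightface $\Sigma^1_{n+3}$, and it is $\Sigma_1$ over $H(\omega_2)$ in the parameter $F$.
\end{Lemma}
\begin{proof}
The orders $<_\eta$ end-extend one another. Stationarity is absolute between the models $V[K_\eta]$, $\eta\le\kappa$, by the ccc, and the formulas $\pi_e$ are absolute by Lemma~\ref{absolute}. Every real appears before stage $\kappa$. Hence the $Y_\eta$ increase with union $Y$. By the bookkeeping, $Y=\{r_\eta:\eta<\kappa\}$, and Proposition~\ref{nocodes} applies.

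Clearly $\Phi$ is $\Sigma_1$ in $F$. By Lemma~\ref{absolute}, $\Phi(r)$ holds if and only if $\HC$ satisfies
\begin{multline*}
\exists w\ \forall\alpha,\beta,t,a,t',a'\ \big[\,\alpha<\beta\wedge\psi(\alpha,(t,a))\wedge\psi(\beta,(t',a'))\ \rightarrow\\
w\cap a\text{ is finite}\wedge(w\cap a=w\cap a'\rightarrow r\in U_{t'(\alpha)})\,\big].
\end{multline*}
This is $\Sigma_{n+2}$ over $\HC$, hence $\Sigma^1_{n+3}$.
\end{proof}

\section{The wellorder and the definability of $\NS$}

We show that $V[K]$ witnesses Theorem~\ref{higher}, whose case $n=1$ contains Theorem~\ref{main}. The whole forcing over $M_n$ has size $\kappa$ and preserves $\omega_1$ and the cardinals $\ge\delta$. By Lemmas~\ref{ccc}, \ref{indestructible} and~\ref{absolute}, $\NS$ is saturated and $\mathbf{\Pi}^1_n$-determinacy holds in $V[K]$. The reals $w_\eta$ and a count of nice names give $2^{\aleph_0}=\kappa$. The remaining items are the next three lemmas, all of which refer to $V[K]$.

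\begin{Lemma}
The reals have a $\Delta^1_{n+3}$ wellorder, and no $\mathbf{\Sigma}^1_{n+2}$ wellorder.
\end{Lemma}
\begin{proof}
For $A$ and $B$ in the field of $<$, which includes all reals,
\[ A<B\iff\exists w,w'\,(w\text{ codes }A\wedge w'\text{ codes }B\wedge\Phi(\langle1,w,w'\rangle)).\tag{$*$} \]
For a real $x$, the statement ``$w$ codes $x$'' is $\Pi^1_{n+2}$ when written out with $\psi$. So $<$ is $\Sigma^1_{n+3}$ on the reals. Being a linear order, it is $\Delta^1_{n+3}$.

Suppose that a $\Sigma^1_{n+2}$ formula with real parameter $y$ wellorders the reals. Choose $\eta<\kappa$ with $y\in V[K_\eta]$, and by Lemma~\ref{absolute} a small extension $W[h]\subset V[K_\eta]$ containing $y$. The next $\omega$ stages of the finite support iteration add a Cohen real $x$ over $V[K_\eta]$. Then $W[h][x]$ is a small extension, so the same formula wellorders its reals. Thus $x$ is ordinal definable from $y$ in $W[h][x]$. By the homogeneity of Cohen forcing $x\in W[h]$, a contradiction.
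\end{proof}

\begin{Lemma}
If $\lambda>\omega_1$, then $\NS$ and the wellorder $<$ of $P(\omega_1)$ are $\Delta_1$ over $H(\omega_2)$ in the parameter $F$. If $n=1$, the parameter $\omega_1$ suffices.
\end{Lemma}
\begin{proof}
For the wellorder use $(*)$. A set $A\subset\omega_1$ is stationary if and only if some $w$ codes $A$ and satisfies $\Phi(\langle2,w\rangle)$. This is $\Sigma_1$ in $F$, and nonstationarity is always $\Sigma_1$ in $\omega_1=\operatorname{dom}F$.

For $n=1$ we eliminate $F$ as in \cite{H2}. We claim that $X=F$ if and only if there is a transitive model $M$ of $\ZFC^-$ such that $\omega_1,X\in M$, $\omega_1^M=\omega_1$, and $M$ satisfies that $X$ is a function on $\omega_1$ with $\HC\models\psi(\alpha,X(\alpha))$ for all $\alpha$. For $X=F$, take a transitive elementary submodel of $H(\omega_2)$ of size $\aleph_1$ which contains $F$. Conversely, $\psi$ is $\Sigma^1_3$ in the codes, so it is upward absolute from any such $M$ by Shoenfield's theorem. Then $X=F$ by Lemma~\ref{absolute}. Hence $\{F\}$ is $\Sigma_1$ in $\omega_1$.
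\end{proof}

\begin{Lemma}
If $\kappa$ is regular, then $\Sigma^1_k$-uniformization holds for all $k\ge n+3$.
\end{Lemma}
\begin{proof}
It suffices to show, for every $\Pi^1_{k-1}$ formula $\pi$, that ``$u$ is the $<$-least real with $\pi(x,u)$'' is $\Sigma^1_k$. Indeed, the relation $\exists z\,\pi(x,\langle y,z\rangle)$ is then uniformized by taking the first component of the least suitable pair.

If $k=n+3$ and $\pi=\pi_e$, the statement is equivalent to $\Phi(\langle3,e,x,u\rangle)$. If $k\ge n+4$, write $\neg\pi(x,u)$ as $\exists v\,\rho(x,u,v)$ with $\rho$ in $\Pi^1_{k-2}$. We claim that the statement is equivalent to
\[ \pi(x,u)\wedge\exists w\,\big[\Phi(\langle4,w,u\rangle)\wedge\forall u',v\,\big(\Phi(\langle5,w,u',v\rangle)\rightarrow\rho(x,u',v)\big)\big], \]
which is $\Sigma^1_k$. If this formula holds, then $w=w_\xi$ for some $\xi$, and $f_\xi$ provides a witness to $\neg\pi(x,u')$ for every real $u'<u$. Conversely, let $u$ be least. It has fewer than $\kappa=\lambda$ predecessors. So a function choosing such a witness for each real $u'<u$ is some $f_\xi$, and $w=w_\xi$ satisfies the formula.
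\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{higher}.

\chapter{$\NS$ saturated and a measurable cardinal}

\section{The optimal complexity}

For the second half of Theorem~\ref{measurable}, apply Theorem~\ref{higher} with $n=2$ and with $\kappa$ below the second Woodin cardinal of $M_2$. That cardinal remains Woodin, since the forcing has size $\kappa$. The first half rests on two known theorems.

\begin{Fact}\label{strength}
Suppose that $\NS$ is saturated and that there is a measurable cardinal. Then $2^{\aleph_0}>\aleph_1$ (Woodin \cite[Theorem 3.17]{W}), and $\mathbf{\Pi}^1_2$-determinacy holds (Steel \cite[Section 7]{S2}).
\end{Fact}

So it is enough to prove the following lemma. The argument is A.~Kechris's proof of Mansfield's theorem \cite{Ke}.

\begin{Lemma}
If $\mathbf{\Pi}^1_2$-determinacy holds and $2^{\aleph_0}>\aleph_1$, then the reals have no $\mathbf{\Sigma}^1_4$ wellorder.
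\end{Lemma}
\begin{proof}
By $\mathbf{\Pi}^1_2$-determinacy, $\mathbf{\Pi}^1_3$ has the prewellordering and uniformization properties, and every uncountable $\mathbf{\Sigma}^1_3$ set has a perfect subset \cite[Chapter 6]{Mo}.

We first show that a $\mathbf{\Sigma}^1_4$ set $A$ without a perfect subset has size at most $\aleph_1$. By uniformization, $A$ is the injective projection of a $\mathbf{\Pi}^1_3$ set $B$, and $B$ has no perfect subset either. Fix a $\mathbf{\Pi}^1_3$ norm $\varphi$ on $B$. For $b\in B$, the set $\{b'\in B:\varphi(b')\le\varphi(b)\}$ is $\mathbf{\Sigma}^1_3$, hence countable. So $|A|=|B|\le\aleph_1$.

Now suppose that $<$ is a $\mathbf{\Sigma}^1_4$ wellorder of $2^\omega$. We build decreasing perfect sets $P_k$ and continuous injections $g_k:P_k\to2^\omega$, starting with the identity on $P_0=2^\omega$. Given $P_k$ and $g_k$, let $\sigma$ be a continuous involution of $P_k$ without fixed points. The $\mathbf{\Sigma}^1_4$ set
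\[ \{x\in P_k:g_k(\sigma(x))<g_k(x)\} \]
contains one point from each pair $\{x,\sigma(x)\}$, so it has size $2^{\aleph_0}>\aleph_1$. Let $P_{k+1}$ be a perfect subset of it, and let $g_{k+1}=(g_k\circ\sigma)\res P_{k+1}$. By compactness there is $x\in\bigcap_kP_k$. Then $g_0(x)>g_1(x)>\cdots$, a contradiction.
\end{proof}

\section{Open Questions}

$\MA$ fails in our models. Indeed, a coding iteration can be prolonged by $\forceA(r,\emptyset)$ for any real $r$, so this poset is ccc in $V[K]$, and $\MA$ would make $\Phi$ true of every real.

\begin{Question}
Is $\MA+2^{\aleph_0}>\aleph_2$ consistent with $\NS$ being saturated and a $\Delta^1_4$ wellorder of the reals?
\end{Question}

Theorem~\ref{main} leaves out one value of the continuum, and here we meet the old problem recalled in \cite{H1}.

\begin{Question}
Can $\NS$ be saturated when $2^{\aleph_0}=\aleph_1$?
\end{Question}

\end{document}
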